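\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
 \newtheorem{theo}{Theorem}[section]
 \newtheorem{prop}[theo]{Proposition}
 \newtheorem{lemm}[theo]{Lemma}
 \newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
 \newtheorem*{defn}{Definition}
 \newtheorem{rem}{Remark}[section]
\theoremstyle{remark}
 \newtheorem*{note}{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\C P}
\DeclareMathOperator{\ind}{ind}

\title[Chern numbers of almost complex torus manifolds]
{On the Chern numbers of almost complex torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a complex cobordism class of real dimension $2n\geq4$,
and write its $\chi_y$-genus as $\sum_jh_j(-y)^j$. If $\alpha$ contains
an almost complex torus manifold, then every $h_j$ is positive by a
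theorem of Jang. We prove the converse up to multiples: some positive
multiple of $\alpha$ contains such a manifold if and only if every $h_j$
is positive. The class $\alpha$ itself contains one as soon as
$\min h_j\geq C_n(\max h_j)^{(n-2)/(n-1)}$, whatever its other Chern
numbers are. The exponent is best possible. This follows from a new
non-linear inequality between $c_n$ and $c_1c_{n-1}$, which shows in
particular that positivity alone is not sufficient when $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected almost complex manifold of real dimension
$2n$. It is called an \emph{almost complex torus manifold} if a compact
torus of dimension $n$ acts on it effectively, preserves the almost
complex structure, and has a fixed point. Non-singular complete toric
varieties are the basic examples. The Chern numbers of $M$ amount to its
class in the complex cobordism group $\Omega^U_{2n}$. Among them are the
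coefficients of the Hirzebruch genus
\[
 \chi_y(M)=\sum_{j=0}^nh_j(M)(-y)^j .
\]
Here $h_j=h_{n-j}$, the Todd genus is $h_0$, and $\sum_jh_j$ is the Euler
number $c_n$. For a toric variety $(h_0,\dots,h_n)$ is the $h$-vector of
the fan.

Hirzebruch \cite{Hir} asked which classes in $\Omega^U_{2n}$ contain a
connected non-singular algebraic variety. The same question has been
studied for other kinds of manifolds. For $n\geq2$ every class contains
a connected almost complex manifold (Geiges \cite{Gei}). Every class
also contains a quasitoric manifold with an invariant \emph{stably}
complex structure (Buchstaber, Panov and Ray \cite{BPR}). Non-singular
projective toric varieties are at the other extreme. They have $h_0=1$
and obey the conditions of the $g$-theorem \cite{Sta}, and the classes
which contain them were investigated by Wilfong \cite{Wil}.

Almost complex torus manifolds lie between the last two families. If the
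almost complex structure is integrable, the manifold is a toric variety
\cite{IK}. Masuda \cite{Mas} found that in general the fan has to be
replaced by a multi-fan, whose cones may overlap, and that the Todd genus
may exceed $1$. Kustarev \cite{Kus} determined when a quasitoric
manifold has an invariant almost complex structure. Jang \cite{Ja1}
proved that every almost complex torus manifold satisfies
\begin{equation}\label{eq:Jang}
 h_j>0\qquad(0\leq j\leq n).
\end{equation}
For $n=2$ there is no other restriction on the Chern numbers, see
\cite{Mas} and \cite{Ja2}. For $n\geq3$ it has, as far as we know,
remained open whether further inequalities hold, linear or not, either
among the $h_j$ or involving the remaining Chern numbers.

In this paper we answer both questions. There is no further linear
inequality: condition \eqref{eq:Jang} characterizes the classes which
have a positive multiple containing an almost complex torus manifold.
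There is a further non-linear inequality for every $n\geq3$. Moreover a
class itself contains an almost complex torus manifold whenever
\eqref{eq:Jang} holds with a certain margin, and the non-linear
inequality shows that this margin has the best possible order of
magnitude. We do not obtain an exact criterion for the classes which lie
inside the margin.

Both directions rest on one formula. The weights at a fixed point
determine a basis of a lattice, and $h_j$ counts the bases in which a
generic vector has exactly $j$ negative coordinates. The count does not
depend on the vector. We get restrictions by moving the vector towards a
member of one of the bases. We get examples by gluing projective spaces
so that nearly all the surviving bases give the same sign pattern, up to
a global sign, to one chosen vector.

The results are stated in Section 2. Section 3 explains how to pass from
stably complex manifolds with suitable fixed point data to almost complex
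torus manifolds. The existence theorem, Theorem \ref{theo:main}, is
proved in Section 4. Section 5 contains the proof of the non-linear
inequality, Theorem \ref{theo:ineq}, and of explicit bounds in real
dimension six.

\section{Statement of main results}

For $\alpha\in\Omega^U_{2n}$ put
\[
 h(\alpha)=\sum_{j=0}^nh_j(\alpha)t^j=\chi_{-t}(\alpha).
\]
Then $h:\Omega^U_*\to\Z[t]$ is a ring homomorphism,
$h_j(\alpha)=h_{n-j}(\alpha)$, and $h(\CP^n)=1+t+\dots+t^n$. We call
$\alpha$ \emph{realizable} if it contains an almost complex torus
manifold. For $n\geq2$ we set
\[
 \theta=\frac{n-2}{n-1}.
\]

\begin{theo}\label{theo:main}
For each $n\geq2$ there is a constant $C_n$ with the following property.
If $\alpha\in\Omega^U_{2n}$ has $h_j(\alpha)>0$ for all $j$ and
\begin{equation}\label{eq:main}
 \min_jh_j(\alpha)\geq C_n\Bigl(\max_jh_j(\alpha)\Bigr)^{\theta},
\end{equation}
then $\alpha$ is realizable. When $n\geq4$ it is realized by a simply
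connected manifold.
\end{theo}

No condition is placed on the Chern numbers of $\alpha$ other than the
$h_j$. Since $\theta<1$, the theorem solves the realization problem up
to multiples.

\begin{coro}\label{coro:cone}
Let $n\geq2$. For $\alpha\in\Omega^U_{2n}$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some positive multiple of $\alpha$ is realizable.
\item[(b)] Every sufficiently large multiple of $\alpha$ is realizable.
\item[(c)] $h_j(\alpha)>0$ for $0\leq j\leq n$.
\end{enumerate}
A real linear combination of Chern numbers is non-negative on all almost
complex torus manifolds of dimension $2n$ if and only if it is a
combination of $h_0,\dots,h_n$ with non-negative coefficients.
\end{coro}

In particular nothing remains of the unimodality of toric $h$-vectors.
Every symmetric sequence of positive integers is proportional to
$(h_0,\dots,h_n)$ for some almost complex torus manifold.

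The next result is the non-linear restriction.

\begin{theo}\label{theo:ineq}
Let $M$ be an almost complex torus manifold of dimension $2n\geq6$. Put
\[
 S=\sum_{j=0}^nj(n-j)h_j(M),
\]
and let $x\geq n-2$ be the real number with $S=\binom{x}{n-2}$. Then
\begin{equation}\label{eq:ineq}
 \frac n2\,c_n[M]\leq\binom{x}{n-1}.
\end{equation}
In particular $S\geq\bigl(\frac n2c_n[M]\bigr)^{\theta}$.
\end{theo}

\begin{rem}
The identity of Libgober and Wood \cite{LW} gives
\[
 S=\frac{n(3n-1)}{12}\,c_n[M]-\frac16\,c_1c_{n-1}[M],
\]
so \eqref{eq:ineq} is an inequality between two Chern numbers. For
$\CP^n$ we have $S=\binom{n+1}{3}$ and $x=n+1$, and equality holds.
\end{rem}

\begin{coro}\label{coro:sharp}
Let $n\geq3$, and let $m$ and $H$ be positive integers with
$\binom{n+1}{3}m<H^{\theta}$. There are classes in $\Omega^U_{2n}$ with
\[
 (h_0,\dots,h_n)=(H,m,\dots,m,H),
\]
and none of them is realizable. Hence \eqref{eq:main} is optimal up to
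the value of $C_n$.
\end{coro}

In real dimension six there are explicit bounds for the $\chi_y$-genus.

\begin{theo}\label{theo:six}
Let $p$ and $q$ be positive integers. A six-dimensional almost complex
torus manifold with $(h_0,h_1)=(p,q)$ exists if $p\leq q(q+1)/2$, and
does not exist if $p>q(4q-1)/3$.
\end{theo}

\section{Unitary $T$-manifolds and their multi-fans}

Let $N$ be a lattice of rank $n$ and $T=N_\R/N$. A basis of $N$ is always
regarded as an unordered set.

\begin{defn}
A \emph{unitary $T$-manifold} is a closed smooth manifold $M$ of
dimension $2n$, not necessarily connected, together with a smooth action
of $T$ which is effective on each component and a $T$-invariant complex
structure $J$ on $TM\oplus\R^{2l}$ for some $l\geq0$. Here $T$ acts
trivially on $\R^{2l}$.
\end{defn}

We orient $M$ so that $TM\oplus\R^{2l}$ has its complex orientation, and
write $[M]\in\Omega^U_{2n}$ for the class of $M$. An invariant continuous
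complex structure can be approximated by invariant smooth ones, so we do
not distinguish between the two.

At a fixed point $p$ the representation $T_pM$ is faithful of real
dimension $2n$. Hence it has no trivial summand, $p$ is isolated, and $J$
preserves both $T_pM$ and $\R^{2l}$. The weights of $(T_pM,J)$ form a
basis of $N^*$. Let $\sigma_p$ be the dual basis of $N$. Put
$\epsilon(p)=1$ if the complex orientation of $T_pM$ is that of $M$, and
$\epsilon(p)=-1$ otherwise. Thus $\epsilon(p)=1$ exactly when $J$ induces
the standard orientation on the summand $\R^{2l}$ at $p$. We set
\[
 \Delta(M)=\sum_{p\in M^T}\epsilon(p)[\sigma_p]
\]
in the free abelian group on the set of bases of $N$. This is the top
dimensional part of the multi-fan of \cite{Mas} and \cite{HM}, with
coinciding cones collected together. Let $\nu(M)$ be the sum of the
absolute values of the negative coefficients of $\Delta(M)$.

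For a basis $\sigma$ and $v\in N_\R$, let $\ind_v\sigma$ be the number of
negative coordinates of $v$ with respect to $\sigma$. We call $v$
\emph{generic} if it has no zero coordinate with respect to any of the
finitely many bases under consideration. The fixed point formula for the
$\chi_y$-genus, due to Kosniowski \cite{Kos} and to Hattori and Taniguchi
\cite{HT} (see also \cite{HM} and \cite{BP}, Chapter 9), states that
\begin{equation}\label{eq:index}
 h(M)=\sum_{p\in M^T}\epsilon(p)\,t^{\ind_v\sigma_p}
 \qquad\text{for every generic $v$}.
\end{equation}

A non-singular complete toric variety is a unitary $T$-manifold whose
signs are all $1$, and its bases $\sigma_p$ are the sets of primitive
generators of the maximal cones. For any $M$, adding a summand $\R^2$
with the conjugate of the standard complex structure replaces $[M]$ by
$-[M]$ and $\Delta(M)$ by $-\Delta(M)$. Our building blocks are the
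familiar non-standard unitary structures on projective space.

\begin{lemm}\label{lemm:proj}
Let $w_0,\dots,w_n\in N$ be such that any $n$ of them form a basis, and
suppose that $\sum_i\epsilon_iw_i=0$ with $\epsilon_i=\pm1$. Then there
is a unitary $T$-manifold $P$, diffeomorphic to $\CP^n$, with
\[
 \Delta(P)=\sum_{i=0}^n\epsilon_i\,\bigl[\{w_k\mid k\neq i\}\bigr].
\]
If all $\epsilon_i$ equal $1$, then $P$ has the standard complex
structure.
\end{lemm}

\begin{proof}
Take the toric variety $\CP^n$ whose fan has the edge vectors
$\epsilon_iw_i$. The Euler sequence gives an equivariant isomorphism
$T\CP^n\oplus\C\cong L_0\oplus\dots\oplus L_n$, where $L_i$ is the line
bundle of the $i$-th invariant divisor. Let $p_i$ be the fixed point off
that divisor. At $p_i$ the fibre of $L_i$ is the trivial summand $\C$,
and the weights of the other $L_k$ are dual to the $\epsilon_kw_k$,
$k\neq i$. Now conjugate the complex structure of each $L_k$ with
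$\epsilon_k=-1$. The basis at $p_i$ becomes $\{w_k\mid k\neq i\}$ and the
sign becomes $\epsilon_i$.
\end{proof}

The next lemma uses the standard cancellation of fixed points by
equivariant connected sum, as in \cite{BPR} and \cite{Dar}.

\begin{lemm}\label{lemm:surgery}
Let $n\geq2$ and let $M$ be a non-empty unitary $T$-manifold. There is a
connected unitary $T$-manifold $M'$ with $[M']=[M]$ and
$\Delta(M')=\Delta(M)$ in which no two fixed points have the same basis
and opposite signs. If $n\geq4$, then $M'$ can be taken simply connected.
\end{lemm}

\begin{proof}
We may assume $l\geq1$. We perform equivariant surgeries, each given by
attaching to $M\times[0,1]$, along $M\times\{1\}$, a handle of one of the
following three types.

a) Let $p,q$ be fixed points with $\sigma_p=\sigma_q$ and
$\epsilon(p)=-\epsilon(q)$. Identify $T_pM$ and $T_qM$ with one complex
$T$-module $V$. This gives equivariant embeddings of the disc $D(V)$
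centred at $p$ and at $q$, of which one preserves and the other reverses
the orientation. Attach $D(V)\times D^1$ along them. The surgery removes
$p$ and $q$ and creates no fixed point.

b) Take free orbits in two different components, with tubular
neighbourhoods $T\times D^n$. Attach $T\times D^n\times D^1$ along them
so that the orientation extends. As $n\geq2$, the surgery replaces the
two components by one.

c) Let $M$ be connected and $n\geq4$. The complement of the union $M_0$
of the free orbits is a finite union of submanifolds of codimension at
least $2$, because their normal bundles are complex. So a finite set of
generators of $\pi_1(M)$ can be represented by loops in $M_0$. We may
assume that they project to disjoint embedded circles in the orientable
$n$-manifold $M_0/T$. Each loop is then $\{1\}\times\{0\}\times S^1$ in
an invariant neighbourhood $T\times D^{n-1}\times S^1$, along which we
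attach $T\times D^{n-1}\times D^2$. Removing a submanifold of codimension
$n-1\geq3$ does not change $\pi_1$, and gluing in
$T\times S^{n-2}\times D^2$ divides $\pi_1$ by the normal closure of the
loop. After these surgeries the manifold is simply connected.

Let $W$ be the trace of one such surgery. In each case the orientation of
$M\times[0,1]$ extends to $W$. Over $M\times[0,1]$ the bundle
$E=TW\oplus\R^{2l-1}$ is the pull-back of $TM\oplus\R^{2l}$, so it
carries $J$. We claim that $J$ extends invariantly over $W$. Since $W$
deformation retracts equivariantly to the union of $M\times[0,1]$ and the
core of the handle, it is enough to extend $J$ over the core. Recall that
the space of complex structures on $\R^{2r}$ inducing a given orientation
has the homotopy type of $SO(2r)/U(r)$, which is connected and simply
connected.

In case a) the core is a fixed arc, over which $E$ is the product bundle
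with fibre $V\oplus\R^{2l}$. The structures at the two ends agree on $V$
and induce the same orientation on $V\oplus\R^{2l}$. Hence they induce
the same orientation on $\R^{2l}$ and can be joined. In cases b) and c)
the core is $T\times D^i$ with $i=1$ or $2$. An invariant complex
structure over it is the same as a complex structure on the oriented
bundle $E|_{\{1\}\times D^i}$, and one given over $\partial D^i$ extends.
This proves the claim.

Thus $W$ is a unitary cobordism from $M$ to a unitary $T$-manifold which
agrees with $M$ away from the surgery. We apply a) as long as possible,
then b) as long as possible, and finally c) if $n\geq4$.
\end{proof}

For quasitoric manifolds the following lemma is Kustarev's theorem
\cite{Kus}. Our proof is by obstruction theory, as his is.

\begin{lemm}\label{lemm:destab}
Let $M$ be a unitary $T$-manifold with $\epsilon(p)=1$ for every fixed
point $p$. Then $M$ has an invariant almost complex structure with the
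same orientation, Chern classes and bases $\sigma_p$.
\end{lemm}

\begin{proof}
It suffices to lower $l$ by one when $l\geq1$. Let
$E=TM\oplus\R^{2l}$, let $e$ and $e'$ be the last two constant basis
sections, and put $F=E/\R e\cong TM\oplus\R^{2l-1}$. Both $Je$ and $e'$
give invariant nowhere zero sections of $F$. We construct a homotopy
between them through such sections, cell by cell, using a $T$-CW
structure on $M$ \cite{Ill}.

A cell with isotropy group $T$ is a fixed point $p$, and the invariant
part of $F_p$ is $\R^{2l-1}$. If $l\geq2$, then $\R^{2l-1}\setminus\{0\}$
is connected. If $l=1$, then $\epsilon(p)=1$ says that $Je$ is a positive
multiple of $e'$ in $F_p$. In both cases the homotopy exists at $p$.

Consider a cell $T/G\times D^i$ with $G\neq T$. It has dimension at least
$i+1$ and lies in one component of the fixed submanifold $M^G$.
Consequently the $G$-invariant part of $F$, pulled back to $D^i$, is a
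vector bundle of rank $r\geq i+2$. We have to extend a nowhere zero
section of it from $\partial(D^i\times[0,1])$ to $D^i\times[0,1]$. This
is possible because $\pi_i(S^{r-1})=0$.

Let $s_u$, $0\leq u\leq1$, be the resulting homotopy. The quotients
$F/\R s_u$ form an oriented $T$-vector bundle over $M\times[0,1]$. Its
two ends are therefore isomorphic, that is,
\[
 E/(\R e\oplus\R Je)\cong TM\oplus\R^{2l-2}
\]
as oriented $T$-vector bundles. The left hand side is the quotient of the
complex bundle $E$ by an equivariantly trivial complex line bundle. So
$TM\oplus\R^{2l-2}$ acquires an invariant complex structure with the same
Chern classes, orientation and weights, and hence with the same signs.
\end{proof}

\begin{prop}\label{prop:realize}
Let $n\geq2$ and let $M$ be a unitary $T$-manifold.
\begin{enumerate}
\item[(1)] If $\Delta(M)\neq0$ and $\nu(M)=0$, then $[M]$ is realizable.
\item[(2)] $[M]+m[\CP^n]$ is realizable for every integer $m>\nu(M)$.
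\end{enumerate}
For $n\geq4$ the realizing manifolds can be taken simply connected.
\end{prop}

\begin{proof}
In case (1) the manifold $M'$ of Lemma \ref{lemm:surgery} has a fixed
point, and all its signs are $1$. Lemma \ref{lemm:destab} makes it an
almost complex torus manifold with the same Chern numbers.

Every basis $\sigma$ of $N$ occurs at a fixed point of a toric $\CP^n$,
namely the one whose edge vectors are the members of $\sigma$ and the
negative of their sum. Adding $\nu(M)$ such copies of $\CP^n$ to $M$, we
cancel all the negative coefficients of $\Delta(M)$. After $m-\nu(M)$
further copies are added, (1) applies. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{theo:main} and Corollary \ref{coro:cone}}

By Proposition \ref{prop:realize} we have to represent a given class by a
unitary $T$-manifold with small $\nu$. The first lemma does this for the
coefficients $h_j$. We arrange projective spaces along a region of
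$\Z^{n-1}$ in such a way that negative terms survive only at the boundary
of the region.

\begin{lemm}\label{lemm:spike}
Let $n\geq2$, $0\leq j\leq n/2$ and $D\geq1$. There is a unitary
$T$-manifold $Z_{j,D}$ with
\[
 h(Z_{j,D})=D\,(t^j+t^{n-j}),\qquad
 \nu(Z_{j,D})\leq(n-1)\bigl\lceil D^{1/(n-1)}\bigr\rceil^{n-2}.
\]
\end{lemm}

\begin{proof}
Let $e_1,\dots,e_{n-1},z$ be a basis of $N$ and put
$e_n=-(e_1+\dots+e_{n-1})$. Let $\epsilon_i=-1$ for $1\leq i\leq j$ and
$\epsilon_i=1$ for $j<i\leq n$. For $a\in\Z^n$ with
$|a|=\sum_ia_i\in\{0,1\}$ define
\[
 v_i(a)=\epsilon_i(e_i+2a_iz)\quad(i<n),\qquad
 v_n(a)=\epsilon_n\bigl(e_n+(2a_n-1)z\bigr).
\]
With $\eta(a)=2|a|-1=\pm1$ we have
\begin{equation}\label{eq:rel}
 z-\eta(a)\sum_{i=1}^n\epsilon_iv_i(a)=0 .
\end{equation}
Let $\sigma(a)=\{v_1(a),\dots,v_n(a)\}$, and let $\sigma_i(a)$ be
obtained from $\sigma(a)$ by putting $z$ in place of $v_i(a)$. Any $n-1$
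of $e_1,\dots,e_n$ form a basis of $N/\Z z$, so each $\sigma_i(a)$ is a
basis of $N$. By \eqref{eq:rel} so is $\sigma(a)$. Lemma \ref{lemm:proj}
gives a unitary $T$-manifold $P_a$ with
\begin{equation}\label{eq:Pa}
 \Delta(P_a)=[\sigma(a)]-\eta(a)\sum_{i=1}^n\epsilon_i[\sigma_i(a)].
\end{equation}

We compute $h(P_a)$ by \eqref{eq:index} with $v=z+\lambda v_0$. Here
$v_0$ is a fixed general vector in the real span of the $e_i$, and
$\lambda>0$ is small. By \eqref{eq:rel}, $\ind_v\sigma(a)$ equals $j$ if
$|a|=1$ and $n-j$ if $|a|=0$. With respect to $\sigma_i(a)$ the
$z$-coordinate of $v$ is positive, and the other coordinates are those of
$\lambda v_0$ with respect to $\{\epsilon_ke_k\mid k\neq i\}$. So
$\ind_v\sigma_i(a)$ does not depend on $a$. It follows that
\begin{equation}\label{eq:pair}
 h(P_a)+h(P_{a'})=t^j+t^{n-j}\qquad\text{if $|a|=0$ and $|a'|=1$}.
\end{equation}

For $b\in\Z^{n-1}$ let $b^0$ and $b^1$ be the points of $\Z^n$ which have
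first $n-1$ coordinates $b$ and satisfy $|b^0|=0$ and $|b^1|=1$. Let
$\delta_1,\dots,\delta_{n-1}$ be the standard basis of $\Z^{n-1}$. The
basis $\sigma_i(a)$ does not involve $a_i$, and therefore
\begin{equation}\label{eq:cancel}
 \sigma_n(b^0)=\sigma_n(b^1),\qquad
 \sigma_i(b^0)=\sigma_i\bigl((b+\delta_i)^1\bigr)\quad(i<n).
\end{equation}
The two sides of each equality occur in \eqref{eq:Pa} with opposite
signs.

Put $L=\lceil D^{1/(n-1)}\rceil$. Let $B$ consist of the first $D$ points
of $\{1,\dots,L\}^{n-1}$ in the lexicographic order, and set
\[
 Z_{j,D}=\bigsqcup_{b\in B}\bigl(P_{b^0}\sqcup P_{b^1}\bigr).
\]
The formula for $h(Z_{j,D})$ follows from \eqref{eq:pair}. In
$\Delta(Z_{j,D})$ the terms $[\sigma(a)]$ are positive, and the terms
$[\sigma_n(a)]$ cancel in pairs. Let $i<n$. At most $L^{n-2}$ lines in the
direction $\delta_i$ meet $B$, and each meets it in a string of
consecutive points. By \eqref{eq:cancel} the terms $[\sigma_i(a)]$ along
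such a string cancel, except for one positive and one negative term.
Hence $\nu(Z_{j,D})\leq(n-1)L^{n-2}$.
\end{proof}

The second lemma shows that the remaining Chern numbers can be adjusted
at a bounded cost. We use two known facts. First, $\Omega^U_*$ is a
polynomial ring whose elements are determined by their Chern numbers, and
classes in $\Omega^U_{2r}$, one for each $r\geq1$, are polynomial
generators of $\Omega^U_*\otimes\Q$ if their Milnor numbers $s_r$ are
non-zero (see \cite{Sto}). Second, the group $\Omega^U_{2n}$ is generated
by the classes of non-singular projective toric varieties (Buchstaber and
Ray \cite{BR}; see \cite{BP}, Section 9.1).

By the second fact every class $\beta\in\Omega^U_{2n}$ contains a unitary
$T$-manifold. Let $f(\beta)$ be the least number of fixed points of such
a manifold. Taking disjoint unions, opposite structures and products, we
obtain
\[
 f(\beta+\gamma)\leq f(\beta)+f(\gamma),\qquad f(-\beta)=f(\beta),\qquad
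 f(\beta\gamma)\leq f(\beta)f(\gamma).
\]

\begin{lemm}\label{lemm:kernel}
The function $f$ is bounded on
$K=\{\beta\in\Omega^U_{2n}\mid h(\beta)=0\}$, and hence on each coset of
$K$.
\end{lemm}

\begin{proof}
For $r\geq3$ and $k\in\Z$ let $X_{r,k}$ be the bundle of lines in
$\mathcal O(k)\oplus\mathcal O^{r-2}$ over $\CP^2$. It is a toric variety
of complex dimension $r$ with $3(r-1)$ fixed points, and
$h(X_{r,k})=h(\CP^2)h(\CP^{r-2})$ does not depend on $k$. Its cohomology
ring and total Chern class are
\[
 \Z[u,w]/\bigl(u^3,\,(w+ku)w^{r-2}\bigr),\qquad
 (1+u)^3(1+w+ku)(1+w)^{r-2}.
\]
The monomials $u^2w^{r-2}$, $uw^{r-1}$ and $w^r$ take the values $1$,
$-k$ and $k^2$ on the fundamental class. In any polynomial in the Chern
classes the coefficient of $u^iw^{r-i}$ has degree at most $i$ in $k$. So
every Chern number of $X_{r,k}$ is a polynomial in $k$ of degree at most
$2$. The Milnor number is the value of $(w+ku)^r+(r-2)w^r$, namely
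\[
 s_r(X_{r,k})=k^2\Bigl(1-r+\binom r2+r-2\Bigr)
 =\frac{(r-2)(r+1)}{2}\,k^2 .
\]
Put $\xi_r=[X_{r,2}]-2[X_{r,1}]+[X_{r,0}]$. Then $h(\xi_r)=0$ and
$s_r(\xi_r)\neq0$. Because the Chern numbers are quadratic in $k$,
\[
 k\,\xi_r=[X_{r,k+1}]-[X_{r,k}]-[X_{r,1}]+[X_{r,0}].
\]
Thus $f(k\xi_r)\leq12(r-1)$ for every $k\in\Z$.

The monomials of real dimension $2n$ in
$[\CP^1],[\CP^2],\xi_3,\xi_4,\dots$ form a basis of
$\Omega^U_{2n}\otimes\Q$. Those not involving any $\xi_r$ are sent by $h$
to the polynomials $(1+t)^{n-2i}(1+t+t^2)^i$. These are linearly
independent, since they vanish to different orders at $t=-1$. Hence the
finitely many monomials which involve some $\xi_r$ generate a subgroup
$K'$ of finite index in $K$. For such a monomial $\xi_r\gamma$ we have
$f(k\xi_r\gamma)\leq12(r-1)f(\gamma)$ for all $k$, where $f(1)=1$. So $f$
is bounded on $K'$, and therefore on $K$ and on each coset of $K$.
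\end{proof}

\begin{note}
The description of $K\otimes\Q$ by generators of complex dimension at
least $3$ is well known, cf.\ \cite{Kot}, and toric projective bundles
are also used in \cite{Wil} to vary Chern numbers. What we need from
Lemma \ref{lemm:kernel} is the uniform bound.
\end{note}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $m=\min_jh_j(\alpha)$ and $H=\max_jh_j(\alpha)$. Let
$D_j=h_j(\alpha)-m$ for $j<n/2$ and, when $n$ is even,
$D_{n/2}=\lfloor(h_{n/2}(\alpha)-m)/2\rfloor$. Let $Z$ be the disjoint
union of the manifolds $Z_{j,D_j}$ with $D_j>0$. Since $D_j\leq H$ and
$\lceil H^{1/(n-1)}\rceil\leq2H^{1/(n-1)}$, Lemma \ref{lemm:spike} gives
\[
 \nu(Z)\leq n^22^{n-2}H^{\theta}.
\]
Consider the class
\[
 \beta=\alpha-m[\CP^n]-[Z].
\]
Either $h(\beta)=0$, or $n$ is even and $h(\beta)=t^{n/2}$. So $\beta$
lies in one of at most two cosets of $K$, which depend only on $n$. By
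Lemma \ref{lemm:kernel} it contains a unitary $T$-manifold $Y$ with at
most $B_n$ fixed points, where $B_n$ depends only on $n$.

Take $C_n=B_n+1+n^22^{n-2}$. As $H\geq1$, the assumption \eqref{eq:main}
implies
\[
 \nu(Y\sqcup Z)\leq B_n+n^22^{n-2}H^{\theta}<m .
\]
Now Proposition \ref{prop:realize} (2) applies to
$\alpha=[Y\sqcup Z]+m[\CP^n]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:cone}]
Clearly (b) implies (a), and (a) implies (c) by \eqref{eq:Jang}. If (c)
holds, then $k\alpha$ satisfies \eqref{eq:main} for all large $k$ because
$\theta<1$. This gives (b).

It follows that a linear form on $\Omega^U_{2n}\otimes\R$ which is
non-negative on all realizable classes is non-negative at the rational
points of the non-empty open cone $\{h_0>0,\dots,h_n>0\}$. It is then
non-negative on the closure $\{h_0\geq0,\dots,h_n\geq0\}$. By Farkas'
lemma it is a non-negative combination of the $h_j$. The converse is
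\eqref{eq:Jang}.
\end{proof}

\section{Proof of Theorem \ref{theo:ineq} and Theorem \ref{theo:six}}

Let $M$ be an almost complex torus manifold of dimension $2n$. All its
signs are $1$. A subset $\tau$ of one of the bases $\sigma_p$ will be
called a \emph{face}, and we put
\[
 F_\tau=\{p\in M^T\mid\tau\subset\sigma_p\}.
\]
A face is a set of vectors in $N$, so different invariant submanifolds
may give the same face. For a generic vector $v$, let $h_j(\tau)$ be the
number of $p\in F_\tau$ such that, when $v$ is expanded in the basis
$\sigma_p$, exactly $j$ members of $\sigma_p\setminus\tau$ have negative
coefficients. By \eqref{eq:index}, $h_j(\emptyset)=h_j(M)$.

The inequalities in the next lemma are analogues of the one used by
McMullen \cite{McM} in his proof of the upper bound theorem.

\begin{lemm}\label{lemm:mono}
The numbers $h_j(\tau)$ do not depend on $v$. If $\tau'=\tau\cup\{w\}$ is
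a face and $w\notin\tau$, then
\[
 h_j(\tau')\leq h_j(\tau)\qquad\text{and}\qquad
 h_j(\tau')\leq h_{j+1}(\tau).
\]
\end{lemm}

\begin{proof}
Let $T_\tau$ be the subtorus whose lattice is spanned by $\tau$, and let
$M_\tau$ be the union of those components of $M^{T_\tau}$ which meet
$F_\tau$. Each of them is an almost complex torus manifold of dimension
$2(n-|\tau|)$ for the torus $T/T_\tau$. The weights of $T_\tau$ on its
normal bundle are the same at all points, so they form the basis dual to
$\tau$. Thus at any $T$-fixed point $q\in M_\tau$ there are $n-|\tau|$
weights which vanish on $\tau$, and the other weights restrict to the
basis dual to $\tau$. This means that $\tau\subset\sigma_q$. Hence the
fixed point set of $M_\tau$ is $F_\tau$, and the basis at $p\in F_\tau$
is the image of $\sigma_p\setminus\tau$ in the quotient lattice. Formula
\eqref{eq:index} for $M_\tau$ now reads $h_j(\tau)=h_j(M_\tau)$, which
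proves the first assertion.

Replace $v$ by $v+Rw$, where $R>0$ is large and the new vector is again
generic. At a point $p\in F_{\tau'}$ the coefficient of $w$ becomes
positive and the other coefficients do not change. So every point counted
by $h_j(\tau')$ is counted by $h_j(\tau)$. With $v-Rw$ the coefficient of
$w$ becomes negative, and the same points are counted by $h_{j+1}(\tau)$.
\end{proof}

\begin{note}
Starting from $h_0(\sigma_p)\geq1$ and removing the members of $\sigma_p$
one at a time, we get
\begin{equation}\label{eq:pos}
 h_j(\tau)\geq1\qquad\text{for every face $\tau$ and
 $0\leq j\leq n-|\tau|$}.
\end{equation}
For $\tau=\emptyset$ this is Jang's inequality \eqref{eq:Jang}.
\end{note}

We also need Lov\'asz's form of the Kruskal--Katona theorem
(\cite{Lov}, Problem 13.31). If a family of $k$-element sets has
$\binom yk$ members, where $y\geq k$ is real, then at least
$\binom{y}{k-1}$ sets of size $k-1$ are contained in members of the
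family.

\begin{proof}[Proof of Theorem \ref{theo:ineq}]
By \eqref{eq:pos} we have $S\geq1$, so $x$ is well defined. Let $\rho$
run over the faces with $n-1$ elements and $\tau$ over the faces with
$n-2$ elements.

Replacing $v$ by $-v$ shows that $h_0(\rho)=h_1(\rho)=|F_\rho|/2$. There
are $c_n[M]$ fixed points, and each lies in $n$ of the sets $F_\rho$. A
fixed point $p$ with $\ind_v\sigma_p=j$ is counted by $h_1(\tau)$ for
exactly $j(n-j)$ faces $\tau$. Hence
\begin{equation}\label{eq:sums}
 \sum_\rho h_0(\rho)=\frac n2\,c_n[M],\qquad \sum_\tau h_1(\tau)=S.
\end{equation}
For an integer $r\geq1$ put
\[
 \mathcal A_r=\{\rho\mid h_0(\rho)\geq r\},\qquad
 \mathcal B_r=\{\tau\mid h_1(\tau)\geq r\}.
\]
The two sums in \eqref{eq:sums} equal $\sum_r|\mathcal A_r|$ and
$\sum_r|\mathcal B_r|$. By Lemma \ref{lemm:mono},
$h_0(\rho)\leq h_1(\tau)$ whenever $\tau\subset\rho$. Therefore
$\mathcal B_r$ contains every $(n-2)$-element subset of every member of
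$\mathcal A_r$.

Suppose that $\mathcal A_r\neq\emptyset$, and write
$|\mathcal A_r|=\binom{y}{n-1}$ with $y\geq n-1$. The Kruskal--Katona
theorem gives
\[
 \binom{y}{n-2}\leq|\mathcal B_r|\leq S=\binom{x}{n-2}.
\]
So $y\leq x$, and
\[
 |\mathcal A_r|=\frac{y-n+2}{n-1}\binom{y}{n-2}
 \leq\frac{x-n+2}{n-1}\,|\mathcal B_r| .
\]
The bound $|\mathcal A_r|\leq\frac{x-n+2}{n-1}|\mathcal B_r|$ also holds
when $\mathcal A_r$ is empty. Summing over $r$ we obtain
\[
 \frac n2\,c_n[M]\leq\frac{x-n+2}{n-1}\,S=\binom{x}{n-1},
\]
which is \eqref{eq:ineq}. Finally
\[
 (x-n+2)^{n-2}\leq(n-2)!\,S\leq(n-1)^{n-2}S,
\]
and hence $\frac n2c_n[M]\leq S^{1+1/(n-2)}=S^{1/\theta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:sharp}]
The assumption implies $m<H$, and the class $m[\CP^n]+[Z_{0,H-m}]$ has
the required coefficients. Any class with these coefficients has
\[
 S=\binom{n+1}{3}m<H^{\theta}\leq\Bigl(\frac n2\,c_n\Bigr)^{\theta},
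\]
so it is not realizable by Theorem \ref{theo:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:six}]
Let $M$ have dimension six and $(h_0,h_1)=(p,q)$, and let $w$ run over
the vectors which occur in its bases. Counting by fixed points as above,
we find
\[
 \sum_wh_0(\{w\})=3h_0+h_1=3p+q,\qquad
 \sum_wh_1(\{w\})=2h_1+2h_2=4q .
\]
By \eqref{eq:pos} and the second equality there are at most $4q$ vectors
$w$. By Lemma \ref{lemm:mono} each has
$h_0(\{w\})\leq h_1(\emptyset)=q$. So $3p+q\leq4q^2$, which proves the
second assertion.

We turn to the construction. If $p\leq q$, blow up $\CP^3$ successively
at $q-p$ fixed points. This gives a toric variety with
$(h_0,h_1)=(1,q-p+1)$. Apply Proposition \ref{prop:realize} (1) to its
disjoint union with $p-1$ copies of $\CP^3$.

Suppose that $q<p\leq q(q+1)/2$. We use the manifolds $P_a$ from the
proof of Lemma \ref{lemm:spike}, with $n=3$ and $j=0$. Here $P_{b^0}$ is
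a standard $\CP^3$, and $h(P_{b^1})=-t-t^2$ by \eqref{eq:pair}. For
non-empty finite sets $U,B\subset\Z^2$ let
\[
 Z=\bigsqcup_{b\in U}P_{b^0}\ \sqcup\ \bigsqcup_{b\in B}P_{b^1}.
\]
Then $h_0(Z)=|U|$ and $h_1(Z)=|U|-|B|$. In particular $\Delta(Z)\neq0$.
By \eqref{eq:Pa} and \eqref{eq:cancel}, $\nu(Z)=0$ provided that $U$
contains
\[
 B^+=B\cup(B-\delta_1)\cup(B-\delta_2).
\]
It therefore suffices to find $B$ with $|B|=p-q$ and $|B^+|\leq p$. We
then enlarge $B^+$ to a set $U$ of $p$ points and apply Proposition
\ref{prop:realize} (1).

Write $p-q=\binom{r+1}{2}+i$ with $r\geq1$ and $0\leq i\leq r$. Let $B$
consist of the points $-(k,k')$ with $k,k'\geq0$ such that either
$k+k'<r$, or $k+k'=r$ and $k<i$. Then $|B|=p-q$, and $|B^+|-|B|$ equals
$r+1$ if $i=0$ and $r+2$ if $i>0$. Since
$\binom{r+1}{2}+i=p-q\leq\binom q2$, this number is at most $q$ in both
cases. Hence $|B^+|\leq p$.
\end{proof}

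\end{document}
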